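# Hölder Stability with an Arbitrary Exponent: Linearization and Reconstruction in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iterative reconstruction methods are known to converge locally when the inverse of the forward map is Hölder continuous with exponent above $1/2$. We show that any exponent $\alpha$ suffices once the forward map has $m>1/\alpha$ bounded derivatives. For $N$ unknowns, the stability estimate forces a lower bound on the derivative, polynomial in $1/N$, outside a set of small measure, and there the Landweber iteration converges linearly. If there are as many equations as unknowns, a randomized continuation method converges globally, for every solution, in a number of steps polynomial in $N$ and the inverse accuracy. The Jacobian may be singular. With one additional equation, no such method exists. In infinite dimensions, conditional Hölder stability with any exponent implies local convergence of the Landweber iteration at almost every solution, for smooth initial errors. No nonlinearity condition is assumed.

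## 1. Introduction

A stability estimate says that the data of an inverse problem determine the unknown robustly. It does not say how to compute the unknown. De Hoop, Qiu & Scherzer [11] connected the two questions. They proved that the Landweber iteration for $F(x)=y$ converges locally if $F$ has a Lipschitz derivative and
$$
\|x-\tilde x\|\le C_F\|F(x)-F(\tilde x)\|^{\alpha} \tag{1.1}
$$
with $\alpha>1/2$. The value $\alpha=1/2$ is allowed under a smallness condition. Above this threshold, the quadratic Taylor remainder is small compared with the residual. Below it, the derivative can be singular and there is no uniform radius of convergence, as $F(x)=x^3$ shows. However, the exponents obtained from unique continuation [2] or from the Łojasiewicz inequality [7] are small or unknown.

We determine what (1.1) implies for an arbitrary exponent. Suppose that $F$ has $m>1/\alpha$ bounded derivatives; the setting of [11] corresponds to $m=2$. Our results are the following.

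1. For $N$ unknowns, nonlinear stability implies Lipschitz stability of the linearization outside a set of small measure, with a constant polynomial in $N$. At these solutions the Landweber iteration converges linearly, with a polynomial radius and rate (Theorems 3.2 and 3.3).
2. For $N$ equations in $N$ unknowns, a continuation method finds every solution, from any initial guess whose data are joined to the given data by a segment in the range of $F$. The number of steps is polynomial (Theorem 3.4).
3. For ill-posed problems, (1.1) is needed only on a compact set of a priori admissible parameters. At almost every such parameter, the exponent improves to a value arbitrarily close to $1$ for smooth perturbations, and the Landweber iteration converges locally (Theorem 5.2).

The main restrictions are necessary. The first result fails for $\alpha<1/m$, and removing its exceptional set is NP-hard, whatever the algorithm. The second fails for $N+1$ equations.

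The classical analysis of the nonlinear Landweber iteration, by Hanke, Neubauer & Scherzer [10], rests on the tangential cone condition. The approach through stability has been extended to other iterations, for example by Mittal & Giri [16] and Ishida & Nagayasu [13], within the range of exponents of [11]. Under Lipschitz stability, Alberti & Santacesaria [1] obtain global convergence by searching a lattice for an initial guess; its size grows exponentially with the dimension.

Bourgeois [5] and Stefanov & Uhlmann [21] pass from linearized to nonlinear stability. We prove a converse. A polynomial lower bound for the derivative, called gradient stability, is a separate hypothesis in the theory of polynomial-time Bayesian inversion; see Nickl & Wang [17] and Bohr & Nickl [4]. Stability outside sets of small probability has been studied for the Calderón problem in [24]. As in Yomdin's quantitative Sard theory [23] (see also [15]), we replace $F$ by Taylor polynomials on small cubes. That theory bounds sets of near-critical values, whereas we need near-critical points and constants polynomial in $N$. We obtain them from an integration by parts resembling the proof of the van Trees inequality [9].

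Following the preimage of a segment is the global Newton method of Smale [20] and Hirsch & Smale [12]. Randomizing the segment goes back to Chow, Mallet-Paret & Yorke [8]. Renegar [18] bounded the cost per unit length of the path, and Shub [19] bounded the number of steps by the length in the condition metric. The polynomial bounds of Bürgisser & Cucker [6] and Lairez [14] average over random complex systems. Here the system is real and arbitrary, and only the algorithm is random.

Section 2 describes the two iterations. Section 3 states the finite-dimensional results, and Section 4 proves them. Section 5 treats conditional stability in Hilbert scales. Section 6 gives an application to hybrid imaging and the counterexamples.

## 2. Landweber iteration and continuation

Let $X$ be a real Hilbert space with norm $|\cdot|$, let $Y$ be a real Banach space, and let $\mathcal D\subset X$ be open and convex. We consider a $C^2$ map $F:\mathcal D\to Y$ with $\|DF\|,\|D^2F\|\le L$, where $L\ge1$. Thus
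$$
\|F(\tilde x)-F(x)-DF(x)(\tilde x-x)\|\le \tfrac L2|\tilde x-x|^2 . \tag{2.1}
$$
The exact data are $y=F(x^\dagger)$, and the given data satisfy $\|y^\delta-y\|\le\delta$. We write
$$
\sigma(x)=\inf_{|h|=1}\|DF(x)h\| .
$$
The two lemmas of this section are variants of standard arguments from [10] and [3, 19].

### 2.1. Landweber iteration

Let $j:Y\to Y^*$ be a selection of the duality mapping, so that $\langle j(r),r\rangle=\|r\|^2$ and $\|j(r)\|=\|r\|$. Let $Z\subset X$ be a Hilbert space with $|h|\le\|h\|_Z$, and let $T:X\to Z$ be the adjoint of the embedding. The Landweber iteration in $Z$ is
$$
x_{k+1}=x_k-\frac1{2L^2}\,T\,DF(x_k)^*j(r_k),\qquad r_k=F(x_k)-y^\delta . \tag{2.2}
$$
It stops at the first index $k_*$ with $\|r_{k_*}\|\le4\delta$. For $Z=X$ we have $T=I$.

**Lemma 2.1.** *Suppose that $\|h\|_Z\le\rho$ implies $x^\dagger+h\in\mathcal D$ and*
$$
4L|h|^2\le\|DF(x^\dagger)h\| . \tag{2.3}
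$$
*Then, for these $h$,*
$$
\tfrac78\|DF(x^\dagger)h\|\le\|F(x^\dagger+h)-y\| . \tag{2.4}
$$
*If $\|x_0-x^\dagger\|_Z\le\rho$, then for $k<k_*$,*
$$
\|x_{k+1}-x^\dagger\|_Z^2\le\|x_k-x^\dagger\|_Z^2-\frac{\|r_k\|^2}{4L^2}. \tag{2.5}
$$

**Proof.** Inequality (2.4) follows from (2.1) and (2.3). Let $h=x_k-x^\dagger$, and assume inductively that $\|h\|_Z\le\rho$. By (2.1), (2.3) and (2.4),
$$
\|F(x_k)-y-DF(x_k)h\|\le\tfrac17\|F(x_k)-y\| .
$$
Since $\|r_k\|>4\delta$, this gives $\|r_k-DF(x_k)h\|\le\frac37\|r_k\|$. Hence $\langle j(r_k),DF(x_k)h\rangle\ge\frac47\|r_k\|^2$. Expanding the square in (2.2) shows that the squared error decreases by at least $(\frac47-\frac14)L^{-2}\|r_k\|^2$. ∎

### 2.2. Continuation

Let $X=Y=\mathbb R^N$ and $\delta>0$. Fix $b\in\mathbb R^N$ and $x_0\in\mathcal D$ with $DF(x_0)$ invertible, and put $y_0=F(x_0)$. For $z=(x,s)$ define
$$
H(z)=F(x)-y_0-sb,\qquad \Gamma=\{z\in\mathcal D\times[0,1]:H(z)=0\}.
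$$
Let $\sigma_H(z)$ be the smallest of the $N$ singular values of $DH(z)=[DF(x),-b]$, and let $\nu=\min\{\sigma_H,\delta\}$. The functions $DH$, $\sigma_H$ and $\nu$ are $L$-Lipschitz.

Where $\sigma_H>0$, let $\tau(z)$ be a unit vector in the kernel of $DH(z)$. We orient it so that $DH(z)$, with the row $\tau(z)^T$ appended, has a determinant of the same sign as $\det DF(x_0)$. Then $\tau$ is continuous, and its last component is positive at $z_0=(x_0,0)$. With $DH^+$ the Moore–Penrose inverse, the iteration for $z_k=(x_k,s_k)$ is
$$
z_{k+1}=z_k-DH(z_k)^+H(z_k)+h_k\tau(z_k),\qquad h_k=\frac{\nu(z_k)}{20L}. \tag{2.6}
$$

**Lemma 2.2.** *Suppose that $\Gamma$ is the graph of a continuous function $x(s)$, $0\le s\le1$, that $\sigma_H>0$ on $\Gamma$, and that $B(x(s),\delta/L)\subset\mathcal D$ for all $s$. Then (2.6) is well defined up to an index*
$$
k\le45L\int_\Gamma\frac{d\ell}{\nu}
$$
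*at which $|F(x_k)-y_0-b|\le\delta$. Here $\ell$ denotes arc length.*

**Proof.** The set $\Gamma$ is a $C^2$ arc. Its arc length parametrization $\gamma$, starting at $z_0$, satisfies $\gamma'=\tau(\gamma)$. We construct numbers $0=\ell_0<\ell_1<\cdots$ with $|z_k-\gamma(\ell_k)|\le h_k/2$.

Given $\ell_k$, write $h=h_k$, $A=DH(z_k)$ and $\tau_k=\tau(z_k)$. On the ball $B(z_k,3h)$ we have $\|DH(z)-A\|\le0.15\,\sigma_H(z_k)$. So $\tau$ is defined there, and its component orthogonal to $\tau_k$ has norm at most $0.15$. By continuity, $\langle\tau(z),\tau_k\rangle\ge0.98$.

For $\ell_k\le\ell\le\ell_k+2h$ we have $|\gamma(\ell)-z_k|\le2.5h$. If the arc ends in this range, then $|F(x_k)-y_0-b|\le2.5Lh\le\delta$ and we stop. Otherwise, $\langle\gamma(\ell)-z_k,\tau_k\rangle$ starts in $[-h/2,h/2]$ and grows at a speed between $0.98$ and $1$. It therefore equals $h$ at some $\ell_{k+1}\in[\ell_k+h/2,\ell_k+2h]$.

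Put $\bar z=\gamma(\ell_{k+1})$. Then $0=H(z_k)+A(\bar z-z_k)+E$ with $|E|\le\frac L2(2.5h)^2$. Since $\bar z-z_k=h\tau_k+A^+A(\bar z-z_k)$, we obtain
$$
|\bar z-z_{k+1}|=|A^+E|\le0.16h .
$$
In particular $|z_{k+1}-z_k|\le3h$, so $h_{k+1}\ge0.85h$, and the induction continues.

On $[\ell_k,\ell_{k+1}]$ we have $\nu(\gamma)\le\frac98\nu(z_k)$. Each step therefore contributes at least $1/45$ to $L\int_\Gamma d\ell/\nu$. ∎

## 3. Convergence rate and radius of convergence – finite dimensions

In this section $X=\mathbb R^N$. Any other norm on $\mathbb R^N$ reduces to the Euclidean one with the loss of a factor $\sqrt N$. Cubes are open and parallel to the axes, and the Lebesgue measure of a set $Q$ is written $|Q|$.

**Assumption 3.1.** Let $m\ge2$ be an integer and $1/m<\alpha\le1$.

(a) $F\in C^m(\mathcal D,Y)$, and $\|D^iF\|\le L$ for $1\le i\le m$.

(b) There is $C_F\ge1$ such that, for $x,\tilde x\in\mathcal D$,
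$$
|x-\tilde x|\le C_F\|F(x)-F(\tilde x)\|^\alpha\quad\text{whenever }\|F(x)-F(\tilde x)\|\le1 .
$$

We set
$$
K=\max\{2,N,L,C_F\},\qquad\beta=\frac1\alpha,\qquad\lambda=\frac{m-1}{\alpha m-1}.
$$
The letters $a,a_1,a_2,\dots$ denote positive numbers that depend only on $m$ and $\alpha$. The value of $a$ may change between statements.

**Theorem 3.2.** *Let Assumption 3.1 hold. Let $Q\subset\mathcal D$ be a cube of side $R\le1$, let $0<\eta\le1$, and put*
$$
t=K^{-a}R^{\beta-1}\eta^{\lambda}.
$$
*Then $|\{x\in Q:\sigma(x)<t\}|\le\eta|Q|$.*

For an injective analytic map, the rank theorem gives $\sigma>0$ almost everywhere. The content of Theorem 3.2 is the polynomial dependence on $N$. A bound through $\det(DF^TDF)$ cannot give this, because the determinant can be exponentially small for a perfectly conditioned matrix.

**Theorem 3.3.** *In the setting of Theorem 3.2, the following holds for all $x^\dagger\in Q$ outside a set of measure at most $\eta|Q|$. Let $\rho\le t/(4L)$ be such that $\overline{B}(x^\dagger,\rho)\subset\mathcal D$. If $|x_0-x^\dagger|\le\rho$, then the iteration (2.2) with $Z=X$ satisfies*
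$$
|x_k-x^\dagger|^2\le\Big(1-\frac{t^2}{9L^2}\Big)^k\rho^2,\qquad k\le k_* .
$$
*If $\delta>0$, then $k_*$ is finite and $|x_{k_*}-x^\dagger|\le6\delta/t$.*

We turn to global convergence. Let $Y=\mathbb R^N$ with the Euclidean norm. Given an initial guess $\bar x\in\mathcal D$, the method is as follows.

1. Draw $x_0$ uniformly from the cube with centre $\bar x$ and side $\delta/(L\sqrt N)$.
2. Draw $b$ uniformly from the ball $B(y^\delta-F(x_0),\delta)$.
3. Run (2.6) until the first index $k_*$ with $|F(x_{k_*})-y^\delta|\le2\delta$.

Each step needs one evaluation of $F$ and $DF$, and linear algebra on an $N\times(N+1)$ matrix. The method does not use $m$, $\alpha$ or $C_F$.

**Theorem 3.4.** *Let Assumption 3.1 hold with $Y=\mathbb R^N$. Let $\bar x,x^\dagger\in\mathcal D$ and $0<\delta\le1/3$. Suppose that*
$$
\text{the }4\delta\text{-neighbourhood of the segment }[F(\bar x),y]\text{ lies in }F(\mathcal D), \tag{3.1}
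$$
*and put $M=L+1+|F(\bar x)-y|$. Then the method is well defined and terminates almost surely, and*
$$
|x_{k_*}-x^\dagger|\le C_F(3\delta)^\alpha .
$$
*For every $\eta\in(0,1)$, with probability at least $1-\eta$,*
$$
k_*\le\Big(\frac{KM}{\delta\eta}\Big)^{a}.
$$

No solution is excluded here. The Jacobian may be singular at $x^\dagger$ and on hypersurfaces that every path from $\bar x$ to $x^\dagger$ must cross. With exact data, $\delta$ is a free parameter, so accuracy $\epsilon$ costs a number of steps polynomial in $K$, $M$ and $1/\epsilon$.

**Remark 3.5.** The set $F(\mathcal D)$ is open by invariance of domain. Condition (3.1) holds in the following cases.

- If $\mathcal D=\mathbb R^N$, the range is also closed, by stability. Then $F$ is onto, and (3.1) holds for all $\bar x$ and $x^\dagger$.
- If $F(\mathcal D)$ is convex, (3.1) holds for small $\delta$.
- If $\overline B(\bar x,R)\subset\mathcal D$, the range contains the ball of radius $\min\{1,(R/C_F)^\beta\}$ around $F(\bar x)$. This gives a local result without an exceptional set.

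## 4. Stability of the linearization and proofs

For a linear map $A$ from $\mathbb R^N$ to a Euclidean space and $t>0$, define
$$
\Pi_t(A)=t^2(A^TA+t^2I)^{-1},\qquad W_t(A)=\det(A^TA+t^2I)^{1/2}.
$$
The eigenvalues of $\Pi_t(A)$ are $t^2/(\sigma_i^2+t^2)$, where the $\sigma_i$ are the singular values of $A$. Its trace is thus a smoothed count of the singular values below $t$.

### 4.1. Polynomial maps

The following lemma is the central estimate. It rests on the fact that $\Pi_t$ has bounded variation along lines, uniformly in $t$, even when there is no gap between the singular values.

**Lemma 4.1.** *Let $Q\subset\mathbb R^N$ be a cube of side $r$. Let $P$ be a polynomial map of degree at most $d$, $d\ge1$, with values in a Euclidean space. Suppose that*
$$
|x-z|\le\epsilon+\Lambda|P(x)-P(z)|,\qquad x,z\in Q. \tag{4.1}
$$
*Let $t>0$ and $\Pi=\Pi_t(DP)$, and let $w=1$ or $w=W_t(DP)$. Then*
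$$
\int_Qw\operatorname{tr}\Pi\,dx\le\Big(\frac{N\Lambda t}{2}+240N^5d^3\frac{\epsilon}{r}\Big)\int_Qw\,dx .
$$

**Proof.** *Step 1: variation along lines.* Fix indices $i,j$ and a segment $I$ of length $r$ that crosses $Q$ in the direction $e_j$. Put $n=2Nd$. On $I$, the function $\Delta=\det(DP^TDP+t^2I)$ is a positive polynomial of degree at most $n$. By Cramer's rule, $\Pi_{ij}=p/\Delta$ with $\deg p\le n$.

Let $f=w\Pi_{ij}$, so that $|f|\le w$. The equation $f=c$ implies $p=c\Delta$ if $w=1$, and $p^2=c^2\Delta$ otherwise. So $f$ is either constant or takes each value at most $2n$ times. Hence
$$
\int_I|f'|\le4n\sup_Iw .
$$

By Markov's inequality, $|\Delta'|\le2n^2r^{-1}\sup_I\Delta$. Thus $\Delta\ge\frac12\sup_I\Delta$ on a subinterval of length $r/(4n^2)$. For both choices of $w$ it follows that
$$
\sup_Iw\le6n^2r^{-1}\int_Iw .
$$

Let $g$ be a Lipschitz function on $Q$ with $|g|\le\epsilon$. Integration by parts on $I$, including the two boundary terms, gives
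$$
\Big|\int_If\,\partial_jg\Big|\le(4n+2)\,\epsilon\sup_Iw\le30n^3\frac\epsilon r\int_Iw .
$$
Integrating over the remaining variables, we find
$$
\Big|\int_Qw\,\Pi_{ij}\,\partial_jg\,dx\Big|\le240N^3d^3\frac\epsilon r\int_Qw\,dx . \tag{4.2}
$$

*Step 2: an approximate left inverse.* We use McShane's extension formula. Define
$$
G_i(x)=\inf_{z\in Q}\big(z_i+\Lambda|P(z)-P(x)|\big),\qquad g_i(x)=x_i-G_i(x).
$$
Taking $z=x$ gives $g_i\ge0$, and (4.1) gives $g_i\le\epsilon$. Moreover,
$$
|G_i(x)-G_i(x')|\le\Lambda|P(x)-P(x')| .
$$
So $G_i$ is Lipschitz, and at almost every point $|\nabla G_i\cdot v|\le\Lambda|DP\,v|$ for all $v$.

Take $v=\Pi e_i$. The singular values of $DP\,\Pi$ are $\sigma_kt^2/(\sigma_k^2+t^2)\le t/2$. Therefore
$$
\Pi_{ii}=\nabla G_i\cdot\Pi e_i+\nabla g_i\cdot\Pi e_i\le\frac{\Lambda t}2+\sum_j\Pi_{ij}\,\partial_jg_i
$$
almost everywhere. Multiply by $w$, integrate, sum over $i$ and apply (4.2). ∎

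### 4.2. Smooth maps

**Proposition 4.2.** *Let Assumption 3.1 hold. There are $a_1,a_2$ with the following property. Let $0<\eta\le1$, and let $Q\subset\mathcal D$ be a cube whose side $r$ satisfies*
$$
r^{m-\beta}\le K^{-a_2}\eta^\beta . \tag{4.3}
$$
*Put $t=K^{-a_1}\eta^\beta r^{\beta-1}$. Then:*

(a) *$|\{x\in Q:\sigma(x)<t\}|\le\eta|Q|$.*

(b) *If $Y=\mathbb R^N$, then $\displaystyle\int_QW_t(DF)\,dx\le2\int_Q|\det DF|\,dx$.*

**Proof.** Set
$$
\epsilon=\frac{\eta r}{2^{14}N^5m^3},\qquad\Lambda=C_F^\beta\epsilon^{1-\beta},\qquad t_*=\frac{\eta}{16N\Lambda},\qquad n=(2N)^m .
$$
The number $t_*/(2n)$ is $\eta^\beta r^{\beta-1}$ times a factor that is bounded below by a power of $1/K$. Choose $a_1$ so that $t\le t_*/(2n)$. Then choose $a_2$ so large that (4.3) implies
$$
L\sqrt N\,r\le1,\qquad\Lambda L(\sqrt N\,r)^m\le\epsilon,\qquad L(\sqrt N\,r)^{m-1}\le\frac{t_*}{2n}. \tag{4.4}
$$
This is possible because $m>\beta$. Indeed, each of the last two inequalities asks that $r^{m-\beta}\eta^{-\beta}$ be smaller than a quantity bounded below by a power of $1/K$.

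By the first inequality in (4.4), the stability estimate holds for all $x,z\in Q$. If $|x-z|>\epsilon$, it gives $|x-z|\le C_F^\beta\epsilon^{1-\beta}\|F(x)-F(z)\|$. So in all cases
$$
|x-z|\le\epsilon+\Lambda\|F(x)-F(z)\| .
$$
Let $P$ be the Taylor polynomial of degree $m-1$ of $F$ at the centre of $Q$. By (4.4), on $Q$ we have $2\Lambda\|F-P\|\le\epsilon$, and hence
$$
|x-z|\le2\epsilon+\Lambda\|P(x)-P(z)\|,\qquad\|DF-DP\|\le\frac{t_*}{2n}. \tag{4.5}
$$

The coefficients of $P$ span a subspace of $Y$ of dimension at most $n$. By John's theorem, it carries a Euclidean norm with $\|v\|\le|v|\le n\|v\|$. If $Y=\mathbb R^N$, we keep the given norm. Lemma 4.1 applies with $2\epsilon$ in place of $\epsilon$. For both weights it yields
$$
\int_Qw\operatorname{tr}\Pi_{t_*}(DP)\,dx\le\frac\eta{16}\int_Qw\,dx . \tag{4.6}
$$

(a) Take $w=1$. Where $DP$ has a singular value below $t_*$, the trace exceeds $1/2$. This happens on a set of measure at most $\eta|Q|/8$. Elsewhere, (4.5) gives
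$$
\|DF(x)h\|\ge\Big(\frac{t_*}n-\frac{t_*}{2n}\Big)|h|\ge t|h| .
$$

(b) By (4.5), corresponding singular values of $DF$ and $DP$ differ by at most $t_*/N$. The function $\xi\mapsto\log(\xi^2+t_*^2)$ is $t_*^{-1}$-Lipschitz. Hence $W_{t_*}(DF)$ and $W_{t_*}(DP)$ agree within a factor $e^{1/2}$, and the two traces agree within a factor $e$. Now (4.6) with $w=W_{t_*}(DP)$ gives
$$
\int_QW_{t_*}(DF)\operatorname{tr}\Pi_{t_*}(DF)\,dx\le\frac{e^2}{16}\int_QW_{t_*}(DF)\,dx\le\frac12\int_QW_{t_*}(DF)\,dx .
$$
If $\pi_i\in(0,1]$ are the eigenvalues of $\Pi_{t_*}(DF)$, then
$$
\frac{|\det DF|}{W_{t_*}(DF)}=\prod_i(1-\pi_i)^{1/2}\ge1-\sum_i\pi_i .
$$
The claim follows, since $W_t\le W_{t_*}$. ∎

**Proof of Theorem 3.2.** Let $r_*=R\,(K^{-a_2}\eta^\beta)^{1/(m-\beta)}$. Divide $Q$, up to a null set, into congruent cubes of side $r\in[r_*/2,r_*]$, and apply Proposition 4.2(a) to each. The resulting power of $\eta$ is $\beta+\beta(\beta-1)/(m-\beta)=\lambda$. ∎

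**Proof of Theorem 3.3.** If $\sigma(x^\dagger)\ge t$, then (2.3) holds for $|h|\le t/(4L)$. For $k<k_*$, inequality (2.4) gives
$$
\|r_k\|\ge\tfrac45\|F(x_k)-y\|\ge0.7\,t\,|x_k-x^\dagger| .
$$
Inserting this into (2.5) gives the rate. If $\delta>0$, then (2.5) forces termination. At that point $\|F(x_{k_*})-y\|\le5\delta$, and (2.4) gives the error bound. ∎

### 4.3. Global convergence

From here to the end of the section, $Y=\mathbb R^N$. We first note that
$$
B(F(x),\varrho)\subset F(\mathcal D)\quad\Longrightarrow\quad B(x,\varrho/L)\subset\mathcal D. \tag{4.7}
$$
Otherwise there is $z\in\partial\mathcal D$ with $|z-x|<\varrho/L$. Along the segment from $x$ to $z$, the values of $F$ converge to a point of $B(F(x),\varrho)$, which equals $F(x')$ for some $x'\in\mathcal D$. Stability gives $z=x'$, a contradiction.

**Lemma 4.3.** *Let $0<\varrho\le1$, $B(c,2\varrho)\subset F(\mathcal D)$ and $t\le K^{-a_3}\varrho^{\beta-1}$. Then*
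$$
\int_{F^{-1}(B(c,\varrho))}W_t(DF)\,dx\le6\,|B(c,\varrho)| .
$$

**Proof.** Take a grid of side $r=K^{-a}\varrho$. Choose $a$ so large that (4.3) holds with $\eta=1$ and that $L\sqrt N\,r\le\varrho/(2N)$. Let $U$ be the union of the grid cubes that meet $F^{-1}(B(c,\varrho))$. By (4.7), these cubes lie in $\mathcal D$. Their images lie in $B(c,(1+1/N)\varrho)$.

For suitable $a_3$, Proposition 4.2(b) applies to each cube. Since $F$ is injective, the area formula gives
$$
\int_UW_t(DF)\,dx\le2\int_U|\det DF|\,dx=2|F(U)|\le2e\,|B(c,\varrho)| .\qquad∎
$$

**Proof of Theorem 3.4.** The error bound follows from the stopping rule and stability. It remains to count the steps.

*The path.* By (3.1) and (4.7), the cube from which $x_0$ is drawn lies in $\mathcal D$, and $|y_0-F(\bar x)|\le\delta/2$. Hence $L+|b|\le M$. For $0\le s\le1$, the point $y_0+sb$ is within $2\delta$ of the segment in (3.1). So $\Gamma=\Gamma_b$ is the graph of the continuous function $x(s)=F^{-1}(y_0+sb)$, and $B(x(s),\delta/L)\subset\mathcal D$ by (4.7).

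By Theorem 3.2, with probability at least $1-\eta/2$,
$$
\sigma(x_0)\ge t_0:=K^{-a}\Big(\frac{\delta}{L\sqrt N}\Big)^{\beta-1}\Big(\frac\eta2\Big)^\lambda .
$$
Fix such an $x_0$. The map
$$
\Psi(x,s)=\frac{F(x)-y_0}{s}
$$
is $C^2$ on $\mathcal D\times(0,\infty)\subset\mathbb R^{N+1}$. Its level set at the value $b$ is the zero set of $H$, and $D\Psi=s^{-1}DH$ there. By Sard's theorem, $\sigma_H>0$ on $\Gamma_b$ for almost every $b$.

Lemma 2.2 now applies, and the index it provides satisfies the stopping rule. Since $\sigma_H\le M$ and $\delta\le M$, we obtain
$$
k_*\le\frac{45LM}{\delta}\int_{\Gamma_b}\frac{d\ell}{\sigma_H}. \tag{4.8}
$$

*The initial part.* Let $s_0=M^{-1}(t_0/(2LC_F))^\beta$. For $s\le s_0$, stability gives $|x(s)-x_0|\le t_0/(2L)$. Hence $\sigma_H\ge\sigma(x(s))\ge t_0/2$ and $|x'(s)|\le2M/t_0$. This part of $\Gamma_b$ contributes at most $(2/t_0)(1+2M/t_0)$ to the integral in (4.8).

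*The remaining part.* Let $J=\det(DH\,DH^T)^{1/2}$ and $t=K^{-a_3}(s_0\delta)^{\beta-1}\le1$. The quotient $J/\sigma_H$ is the product of the $N-1$ largest singular values of $DH$. Also, $DH\,DH^T=DF\,DF^T+bb^T$. The formula for the determinant of a rank-one update gives
$$
\frac J{\sigma_H}\le\frac1t\det(DH\,DH^T+t^2I)^{1/2}\le\frac1t\Big(1+\frac{|b|^2}{t^2}\Big)^{1/2}W_t(DF)\le\frac{2M}{t^2}W_t(DF).
$$

Let $\mathcal B=B(y^\delta-y_0,\delta)$ and $c_s=y_0+s(y^\delta-y_0)$. Then $\Psi(x,s)\in\mathcal B$ exactly when $F(x)\in B(c_s,s\delta)$. The Jacobian of $\Psi$ is $s^{-N}J$, so the coarea formula yields
$$
\frac1{|\mathcal B|}\int_{\mathcal B}\int_{\Gamma_b\cap\{s\ge s_0\}}\frac{d\ell}{\sigma_H}\,db
\le\frac{2M}{t^2}\int_{s_0}^1\frac{1}{s^N|\mathcal B|}\int_{F^{-1}(B(c_s,s\delta))}W_t(DF)\,dx\,ds .
$$
By (3.1), $B(c_s,2s\delta)\subset F(\mathcal D)$. Lemma 4.3 bounds the inner integral by $6s^N|\mathcal B|$. The right-hand side is therefore at most $12M/t^2$.

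Both $1/t_0$ and $1/t$ are bounded by powers of $KM/(\delta\eta)$. By (4.8), so is the expectation of $k_*$ given $x_0$. Markov's inequality, with failure probability $\eta/2$, gives the stated bound. Letting $\eta\to0$ gives almost sure termination. ∎

## 5. Convergence rate and radius of convergence – Hilbert scales

For an ill-posed problem, stability holds only under a priori bounds. Let $X=\ell^2$. For $S\in\mathbb R$ put $\|h\|_S^2=\sum_jj^{2S}h_j^2$, and let $X_S$ be the corresponding Hilbert space. Let $E_N$ be the span of the first $N$ coordinate vectors. Fix $\omega>1/2$ and define
$$
\mathcal K=\{x:|x_j|\le j^{-\omega}\text{ for all }j\}.
$$
Let $\mathbb P$ be the product of the uniform distributions of the coordinates on $\mathcal K$.

**Assumption 5.1.** Let $m\ge2$, $1/m<\alpha\le1$ and $p\ge0$.

(a) $\mathcal D\subset\ell^2$ is open and convex and contains $\mathcal K$. Moreover, $F\in C^m(\mathcal D,Y)$ and $\|D^iF\|\le L$ for $1\le i\le m$.

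(b) $\|x-\tilde x\|_{-p}\le C_F\|F(x)-F(\tilde x)\|^\alpha$ for all $x,\tilde x\in\mathcal K$.

**Theorem 5.2.** *Let Assumption 5.1 hold. There is $\kappa=\kappa(m,\alpha,\omega,p)$ such that $\mathbb P$-almost every $x^\dagger\in\mathcal K$ has the following properties. The positive constants $c,C,\rho$ may depend on $x^\dagger$ and $S$.*

(a) *$\|DF(x^\dagger)h\|\ge cN^{-\kappa}|h|$ for all $N\ge1$ and $h\in E_N$.*

(b) *If $S>2\kappa$ and $\theta=1-\kappa/S$, then*
$$
|h|\le C\,\|DF(x^\dagger)h\|^{\theta}\,\|h\|_S^{1-\theta},\qquad h\in X_S .
$$

(c) *For such $S$, let $\|x_0-x^\dagger\|_S\le\rho$, and run (2.2) with $Z=X_S$. If $\delta=0$, then $|x_k-x^\dagger|\to0$. If $\delta>0$, then*
$$
k_*\le C\delta^{-2},\qquad|x_{k_*}-x^\dagger|\le C\delta^\theta .
$$

**Proof.** (a) Fix $N$ and the coordinates $x_j$ with $j>N$. Write $x_j=j^{-\omega}\xi_j$ for $j\le N$. As a function of $\xi\in(-1,1)^N$, the map $F$ satisfies Assumption 3.1 with constants $L$ and $C_FN^{\omega+p}$.

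Apply Theorem 3.2 with $\eta=N^{-2}$ to the $2^N$ unit cubes, and then integrate over the fixed coordinates. With $\kappa=a(1+\omega+p)+2\lambda$, the inequality in (a) fails for this $N$ with probability at most $N^{-2}$, for a constant $c$ independent of $N$. By the Borel–Cantelli lemma, it holds almost surely for all large $N$. Since the spaces $E_N$ are nested, it holds for all $N$ after decreasing $c$.

(b) Let $A=DF(x^\dagger)$. The part of $h$ orthogonal to $E_N$ has norm at most $N^{-S}\|h\|_S$. So (a) gives
$$
|h|\le CN^\kappa\big(\|Ah\|+N^{-S}\|h\|_S\big),\qquad N\ge1 .
$$
If $Ah=0$, letting $N\to\infty$ gives $h=0$. Otherwise take $N=\lceil(L\|h\|_S/\|Ah\|)^{1/S}\rceil$.

(c) Since $\theta>1/2$ and $\|Ah\|\le L\|h\|_S$, part (b) gives
$$
|h|^2\le C\|Ah\|\,\|h\|_S .
$$
Thus (2.3) holds on a small ball of $X_S$. By (2.5), the iterates remain in this ball and $\sum_{k<k_*}\|r_k\|^2\le4L^2\rho^2$. This bounds $k_*$ if $\delta>0$, and gives $r_k\to0$ if $\delta=0$. Finally, (b) and (2.4) give $|x_k-x^\dagger|\le C\|F(x_k)-y\|^\theta$. ∎

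Part (a) is the gradient stability condition of [4, 17]. It follows here from nonlinear stability alone. The passage from (b) to (c) is an interpolation argument of the kind used in [21].

**Remark 5.3.** In (c), the initial error must be smoother than $x^\dagger$, as in a source condition. The initial guess therefore contains the rough part of the solution, for instance a known background.

Some requirement of this kind is necessary. The map $F(x)=(x_j^3)_j$ into $\ell^2$ satisfies Assumption 5.1 on a ball, with $\alpha=1/3$, $m=4$ and $p=1$. The Landweber iteration never changes a coordinate that is zero. For $S<\omega$, every $X_S$-ball around $x^\dagger$ contains points with a zero coordinate. So the radius of convergence vanishes almost surely.

## 6. Examples

### 6.1. Microwave imaging with internal data

Let $\Omega\subset\mathbb R^n$ be a bounded domain with smooth boundary. Let $g\not\equiv0$ be a smooth function on $\partial\Omega$, which may change sign. We wish to recover $q$ from the single measurement $qu^2$, where
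$$
\Delta u+qu=0\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega .
$$
The solution may vanish inside $\Omega$. We use the following case of a theorem of Alessandrini [2, Theorem 1.1].

**Theorem 6.1.** *For $i=1,2$, let $K_0^{-1}\le q_i\le K_0$, and let $u_i\in H^1(\Omega)\cap C(\overline\Omega)$ solve $\Delta u_i+q_iu_i=0$. Suppose that $u_1=u_2$ on $\partial\Omega$, that $\|u_i\|_{H^1}\le E$, and that $\int_\Omega q_iu_i^2\ge H_0^2>0$. For $\Omega'\Subset\Omega$ there are $C>0$ and $\alpha_0\in(0,1)$, depending only on $\Omega,\Omega',K_0,E,H_0$, such that*
$$
\|q_1-q_2\|_{L^1(\Omega')}\le C(\epsilon^{1/2}+\epsilon)^{\alpha_0},\qquad\epsilon=\|q_1u_1^2-q_2u_2^2\|_{L^\infty(\Omega)} .
$$

Take for $\Omega'$ a cube. Let $\varphi_j$ be its $L^2$-orthonormal basis of sine functions, extended by zero; these are uniformly bounded. Let $\bar q\in L^\infty(\Omega)$ have a positive lower bound, and suppose that $0$ is not a Dirichlet eigenvalue of $\Delta+\bar q$. Define
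$$
q_x=\bar q+c_0\sum_jj^{-1}x_j\varphi_j,\qquad F(x)=q_xu_x^2\in Y=L^\infty(\Omega),
$$
where $u_x$ is the solution for $q_x$. Let $\mathcal D$ be an open ball of $\ell^2$ containing $\mathcal K$.

The map $x\mapsto q_x$ is affine and continuous into $L^\infty$. For small $c_0>0$, a Neumann series shows that $x\mapsto u_x\in W^{2,r}(\Omega)$, $n<r<\infty$, is analytic, with derivatives of each order bounded on $\mathcal D$. The same then holds for $F$.

The functions $u_x$ are bounded in $C^1(\overline\Omega)$ and equal $g$ on the boundary. So the hypotheses of Theorem 6.1 hold uniformly, and
$$
c_0^2\|x-\tilde x\|_{-1}^2=\|q_x-q_{\tilde x}\|_{L^2}^2\le C\|q_x-q_{\tilde x}\|_{L^1}\le C\|F(x)-F(\tilde x)\|^{\alpha_0/2}.
$$
Assumption 5.1 therefore holds with $p=1$, $\alpha=\alpha_0/4$ and any $m>1/\alpha$.

This exponent is below $1/4$, outside the range of [11]. Theorem 5.2 nevertheless gives Hölder stability of the linearized problem and local convergence of the Landweber iteration at almost every coefficient. No analysis of the linearized equation is needed.

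### 6.2. The condition $\alpha>1/m$

**Proposition 6.2.** *For every $m\ge2$ and $\eta\in(0,1)$ there is $F\in C^m([0,1])$ that satisfies (1.1) for every $\alpha<1/m$, while $F'=0$ on a set of measure at least $1-\eta$. At almost every point of this set, the Landweber iteration is not locally convergent.*

**Proof.** Let $\psi\ge0$ be smooth, not identically zero, and supported in $(-\frac12,\frac12)$. Put $\ell_k=\eta2^{-k}/(4k^2)$ and
$$
F'(x)=\sum_{k\ge1}k^{-2}\ell_k^{m-1}\sum_{i\in\mathbb Z}\psi\Big(\frac{x-i2^{-k}}{\ell_k}\Big).
$$
The series converges in $C^{m-1}$, and the supports of the bumps cover measure less than $\eta$ in $[0,1]$.

An interval of length $h\le1$ contains a whole bump of the level $k$ with $h/4<2^{-k}\le h/2$. So $F$ increases on it by at least $ck^{-2}\ell_k^m$, which is at least $c_\beta h^\beta$ for every $\beta>m$.

Almost every zero of $F'$ is a limit of other zeros, and these are fixed points of the iteration. ∎

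### 6.3. One additional equation

**Proposition 6.3.** *There are maps $F:\mathbb R^N\to\mathbb R^{N+1}$ that satisfy Assumption 3.1 with $\alpha=1$, with constants independent of $N$, and have the following property. Any randomized method that uses $k$ evaluations of $F$ and its derivatives finds $x^\dagger$ to within $1/4$ with probability at most $(k+1)2^{-N}$ for one of these maps.*

**Proof.** Let $\phi$ be a smooth radial function with $\phi(0)=1$, supported in $|x|<1/4$. For $|v|\le1$ put
$$
F_v(x)=\big(x-\phi(x-v)v,\ \phi(x-v)\big).
$$
The linear map $(y',y_{N+1})\mapsto y'+y_{N+1}v$ is a left inverse, so $C_F=\sqrt2$. The data $y=(0,1)$ have the solution $x^\dagger=v$. Outside $B(v,1/4)$ we have $F_v(x)=(x,0)$.

Draw $v$ uniformly from a $\frac12$-separated set of at least $2^N$ points in the unit ball. Run the method on the map $x\mapsto(x,0)$. Its queries and its output meet at most $k+1$ of the disjoint balls $B(v,1/4)$. For every other $v$, it behaves identically on $F_v$ and fails. ∎

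### 6.4. The exceptional set

**Proposition 6.4.** *Consider cubic polynomial maps with integer coefficients that satisfy Assumption 3.1 on the unit ball, with $\alpha=1/3$ and $m=4$. Suppose that, for some $c$, a randomized algorithm recovers every $x^\dagger$ with $|x^\dagger|\le K^{-c}$ from $F(x^\dagger)$, to accuracy $\epsilon$, in time polynomial in $K$, $1/\epsilon$ and the input size. Then $\mathrm{NP}=\mathrm{RP}$.*

**Proof.** By Valiant & Vazirani [22], it suffices to find the satisfying input of a circuit that has exactly one. A gate $w=\mathrm{NAND}(u,v)$ is equivalent to the equation $u+v+2w-w'=2$ in bits, and this determines the extra bit $w'$. So it suffices to solve a linear system $B\zeta=b$, with small integer entries, that has a unique solution $\zeta^\dagger\in\{\pm1\}^n$.

For $x=(z,s)\in\mathbb R^n\times\mathbb R$ put
$$
g(x)=\big((z_i^2-s^2)_{i\le n},\ s(Bz-sb)\big),\qquad F(x)=\big(s,\ g(x),\ g(x)z^T\big),
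$$
with the Euclidean norm on all entries.

Choose $\zeta\in\{\pm1\}^n$ so that $z_is\zeta_i\ge0$ for all $i$. Then $|z-s\zeta|\le\sqrt{n|g|}$. If $\zeta\ne\zeta^\dagger$, then $|B\zeta-b|\ge1$, and so
$$
s^2\le|g|+|s|\,\|B\|\sqrt{n|g|}.
$$
In both cases $|z-s\zeta^\dagger|\le A\sqrt{|g|}$, where $A$ is polynomial in $n$ and $\|B\|$.

Let $\delta=|F(x)-F(\tilde x)|\le1$, so that $|s-\tilde s|\le\delta$. Comparing the last two components of $F$ gives $|g(x)|\,|z-\tilde z|\le2\delta$. If $|g(x)|>\delta^{2/3}$, then $|z-\tilde z|\le2\delta^{1/3}$. Otherwise $|g(\tilde x)|\le2\delta^{2/3}$, and
$$
|z-\tilde z|\le3A\delta^{1/3}+\sqrt n\,\delta .
$$
Thus Assumption 3.1 holds with $K$ polynomial in the size of the circuit.

Finally, $F(s\zeta^\dagger,s)=(s,0,0)$. Take $s>0$ of inverse polynomial size, with $s\sqrt{n+1}\le K^{-c}$, and let $\epsilon=s/2$. The signs of the output reveal $\zeta^\dagger$. ∎

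## 7. Discussion

The threshold $1/2$ for the stability exponent reflects the use of only two derivatives of the forward map. With $m$ derivatives it drops to $1/m$, so for smooth maps it disappears. What can then be computed depends on the number of equations. A determined system can be solved globally, at every solution, in polynomial time. An overdetermined system can be solved locally at most solutions, and Section 6 shows that neither qualification can be dropped in general.

Our results have limits. The exponents $a$ and $\kappa$ can be read off from the proofs, but they are large and we have not optimized them. The step counts assume exact evaluation of $F$ and $DF$. We do not know whether $\alpha>1/m$ is necessary in Theorem 3.4. Logarithmic stability, as in the infinite-dimensional Calderón problem, is not covered, although Lemma 4.1 itself uses stability at only one scale.
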